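# A short proof of the Riemann–Hilbert representation for the modified Camassa–Holm equation with step-like data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpenko, Shepelsky and Teschl showed that a step-like solution of the modified Camassa–Holm equation can be read off from the expansion at $\lambda=0$ of the solution of a Riemann–Hilbert problem determined by the initial datum. We give a short, self-contained proof in which scattering theory is used only at $t=0$. The Riemann–Hilbert matrix is then transported along characteristics by a factor that is entire in $1/\lambda$. This preserves every condition of the problem except possibly regularity at $\lambda=0$. One Riccati estimate proves that regularity and gives the reconstruction formulas at the same time. No decay is needed for $t\neq0$, and no spectral assumptions are made.

## 1. Introduction

Consider the modified Camassa–Holm equation

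$$
m_t+(wm)_x=0,\qquad m=u-u_{xx},\qquad w=u^2-u_x^2, \tag{1}
$$

with an initial datum $u_0$ that tends to $A_1$ at $-\infty$ and to $A_2$ at $+\infty$. We assume $0<A_1<A_2$ and $m_0=u_0-u_0''>0$.

### Known results

The Lax pair used here is Qiao's [5]. Riemann–Hilbert (RH) representations were obtained for the Camassa–Holm equation by Boutet de Monvel and Shepelsky [6] and, for step-like data, by Minakov [7]. Boutet de Monvel, Karpenko and Shepelsky [8] treated (1) on a constant background.

The step-like representation for (1), which we reprove, is the main theorem of Karpenko, Shepelsky and Teschl [1, §3.4]. They assume that the solution approaches its limits sufficiently fast at all times, that there are finitely many eigenvalues, and, in the branch-point analysis, that there is no resonance at $\pm1/A_2$.

The same authors later proved solvability of the RH problem without assuming that a solution of (1) exists [2]. That proof uses a vanishing lemma and Fredholm theory, and covers the generic case without eigenvalues. In [3] they extended the representation to a two-component system, following the scheme of [1] under explicit hypotheses. For equation (1), those hypotheses include

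$$
m\in C([0,T);C^1_b(\mathbb R)),\qquad (1+|x|)^2(m-A_j)\in L^1,\qquad (m-A_j)/m\in W^{1,1}, \tag{2}
$$

the last two on the respective half-lines and locally uniformly in $t$. Their work on long-time asymptotics [4], which builds on [3], also admits a simple resonance.

### What is new

We prove the theorem of [1], for the same RH problem, by a shorter argument.

| Task | In [1] | Here |
|---|---|---|
| Time dependence | Two gauge transforms of the Lax pair; Jost matrices for every $t$ | One linear ODE along characteristics |
| Symmetries | Six propositions and six corollaries | Conjugation and parity of one vector |
| Eigenvalues and branch points | Self-adjointness; local expansions of the gauges, the Jost matrices and $s_{11}$ | The Lagrange identity |
| Expansion at $0$ | A second family of Jost solutions and its Neumann series | One Riccati estimate |

The hypotheses are also weaker than (2). We need a first moment and bounded variation at $t=0$, and only boundedness at other times. Finiteness of the discrete spectrum is proved, and resonances are allowed. As in [1], the solution of (1) is assumed to exist.

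Several ingredients are classical. The change of variables is the standard reciprocal transformation (see [9, §2.1]). The Volterra and Wronskian arguments are modelled on Schrödinger scattering theory [10, 11]. That the time part of a Lax pair preserves decaying solutions is familiar from the evolution of Weyl functions [12, 13]. The new step is the reduction of all time dependence to one removable singularity, carried out in Sections 4 and 5. No result from the references is used in the proofs.

## 2. Statement

Let $\mathcal T$ be a nondegenerate compact interval containing $0$. We assume the following.

**(H1)** The function $m_0$ is positive, continuous and of bounded variation, and

$$
\int_{-\infty}^0(1+|x|)\,|m_0-A_1|\,dx+\int_0^\infty(1+x)\,|m_0-A_2|\,dx<\infty .
$$

**(H2)** The real functions $u,u_x,u_{xx}$ are continuous and bounded on $\mathbb R\times\mathcal T$, $u(\cdot,0)=u_0$, and (1) holds in the sense of distributions.

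Classical step-like solutions with $m_0>0$ that satisfy (2) meet (H1) and (H2) on every $[0,T_0]$ with $T_0<T$.

### Notation

Let $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$. Put $A=A_2$, $c=1/A_2$ and $c_1=1/A_1>c$. Let

$$
\Sigma=\{\lambda\in\mathbb R:|\lambda|\ge c\},\qquad \Sigma^\circ=\Sigma\setminus\{\pm c,\pm c_1\}.
$$

On $\mathbb C\setminus\Sigma$ define, with principal square roots,

$$
\mu=\sqrt{c^2-\lambda^2},\qquad \zeta=\frac{\lambda}{c+\mu},\qquad \gamma=i\sqrt{\frac{c+\mu}{2\mu}} .
$$

Define $\Sigma_1,\mu_1,\zeta_1$ in the same way with $c_1$ in place of $c$.

We have $\operatorname{Re}\mu>0$, $\lambda\zeta=c-\mu$, $|\zeta|\le1$ and $\gamma^2(\zeta^2-1)=1$. On the upper side of $\Sigma\setminus\{\pm c\}$, the number $\mu$ is imaginary and

$$
|\zeta|=1,\qquad \operatorname{Im}\zeta=\Big|\frac\mu\lambda\Big|=\frac1{2|\gamma|^2}>0,\qquad \bar\gamma=i\gamma\zeta . \tag{3}
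$$

The last identity follows from $1=\gamma^2\zeta(\zeta-\bar\zeta)$.

### Scattering data

The spectral problem is

$$
\chi_x=\frac12\begin{pmatrix}-1&\lambda m\\-\lambda m&1\end{pmatrix}\chi . \tag{4}
$$

At $t=0$ put

$$
y_0(x)=x-\frac1A\int_x^\infty(m_0-A)\,ds,\qquad \xi=\frac A2\,y_0(x).
$$

Let $\psi$ and $\phi$ be the solutions of (4), with $m=m_0$, such that

$$
\psi=e^{-\mu\xi}\Big[\binom1\zeta+o(1)\Big]\quad(\xi\to+\infty),\qquad
\phi=e^{\mu_1\xi}\Big[\binom{\zeta_1}1+o(1)\Big]\quad(\xi\to-\infty). \tag{5}
$$

They exist by Lemma 1 below. They are unique, because the determinant of two solutions is constant and tends to $0$ if both have the same asymptotics in (5).

Set $W=\det(\phi,\psi)$ and $s_{11}=\gamma W$. On the upper side of $\Sigma^\circ$, the second Jost solution at $+\infty$ is $\zeta\bar\psi=e^{\mu\xi}[(\zeta,1)^T+o(1)]$, and $\det(\gamma\zeta\bar\psi,\gamma\psi)=1$. We may therefore define $s_{21}$ and $\rho$ by

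$$
\phi=s_{11}\,\gamma\zeta\bar\psi+s_{21}\,\gamma\psi,\qquad \rho=s_{21}/s_{11}. \tag{6}
$$

Let $\pm\lambda_k$ be the zeros of $s_{11}$ in $\mathbb C\setminus\Sigma$. At $\lambda_k$ write $\phi=b_k\gamma\psi$, and put $\kappa_k=b_k/\partial_\lambda s_{11}(\lambda_k)$. Lemma 2 shows that these definitions make sense.

These are the data of [1]. In the notation used there, $k_2=i\mu$, $D_2^{-1}=\gamma\begin{pmatrix}\zeta&1\\1&\zeta\end{pmatrix}$, and $\Phi_2=(\gamma\zeta\bar\psi,\gamma\psi)$ at $t=0$. The column $\Phi_1^{(1)}$ is $\phi$ times a nonzero function of $\lambda$, which cancels from $\rho$ and $\kappa_k$.

### The RH problem

For $y\in\mathbb R$ and $t\in\mathcal T$, put

$$
\xi=\frac{Ay}2,\qquad p=-\mu\xi+\frac{A\mu t}{\lambda^2},\qquad
J_0=\begin{pmatrix}1-|\rho|^2&-\bar\rho\\ \rho&1\end{pmatrix}.
$$

Find a $2\times2$ matrix $M(\lambda)$, holomorphic in $\mathbb C\setminus(\Sigma\cup\{\pm\lambda_k\})$, with the following properties.

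- **(J)** On $\Sigma^\circ$ it has continuous boundary values $M_\pm$ from $\mathbb C^\pm$, and $M_+=M_-\,i\sigma_1e^{-p_+\sigma_3}J_0\,e^{p_+\sigma_3}$.
- **(R)** At $\pm\lambda_k$ the second column $M^{(2)}$ is holomorphic, the first column $M^{(1)}$ has at most a simple pole, and $\operatorname{Res}_{\pm\lambda_k}M^{(1)}=\kappa_ke^{2p(\lambda_k)}M^{(2)}(\pm\lambda_k)$.
- **(S)** $M=O(|\lambda-\lambda_*|^{-1/4})$ near each $\lambda_*\in\{\pm c,\pm c_1\}$.
- **(N)** $M=\frac1{\sqrt2}\begin{pmatrix}\mp1&i\\ i&\mp1\end{pmatrix}+O(1/\lambda)$ as $\lambda\to\infty$ in $\mathbb C^\pm$.

We shall see that $|\rho|=1$ for $c<|\lambda|<c_1$. So the single formula for $J_0$ agrees with the two formulas in [1], and this is the "basic RH problem" of that paper.

**Theorem.** *Assume (H1) and (H2).*

*(a) We have $m>0$. There is a unique $C^1$ function $y(x,t)$ with $dy=A_2^{-1}m\,(dx-w\,dt)$ and $y(\cdot,0)=y_0$. Each $y(\cdot,t)$ is an increasing diffeomorphism of $\mathbb R$. If, as in [1], $u(x,t)\to A_2$ as $x\to+\infty$ for each $t$, then*

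$$
y(x,t)=x-\frac1{A_2}\int_x^\infty\big(m(s,t)-A_2\big)\,ds-A_2^2t . \tag{7}
$$

*(b) For every $(y,t)\in\mathbb R\times\mathcal T$, the RH problem has exactly one solution. Its expansion at $0$ has the form*

$$
M=i\begin{pmatrix}0&a_1\\a_1^{-1}&0\end{pmatrix}+i\lambda\begin{pmatrix}a_2&0\\0&a_3\end{pmatrix}+O(\lambda^2),\qquad a_j=a_j(y,t),\quad a_1>0 .
$$

*At the point $x$ with $y(x,t)=y$,*

$$
x=y-2\ln a_1+A_2^2t,\qquad u=a_1a_2+a_1^{-1}a_3,\qquad u_x=-a_1a_2+a_1^{-1}a_3 . \tag{8}
$$

## 3. The initial time

Since $d\xi=\frac12m\,dx$, equation (4) becomes

$$
\chi'=L\chi,\qquad L=\begin{pmatrix}-q&\lambda\\-\lambda&q\end{pmatrix},\qquad q=\frac1m, \tag{9}
$$

where the prime denotes $\partial_\xi$. Throughout this section $t=0$.

By (H1), $m_0$ tends to $A_1$ and $A_2$ at the two ends and lies between two positive constants. Hence $q$, as a function of $\xi$, is continuous and of bounded variation. Moreover, $(1+|\xi|)(q-c)$ is integrable at $+\infty$, and $(1+|\xi|)(q-c_1)$ is integrable at $-\infty$.

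**Lemma 1.** *The solution $\psi$ exists for $\lambda\notin\Sigma$ and on both sides of $\Sigma$, endpoints included. On each half-line $\xi\ge\xi_0$, the vector $n=e^{\mu\xi}\psi$ has the following properties.*

1. *It is bounded uniformly in $(\xi,\lambda)$, holomorphic in $\lambda\notin\Sigma$, and continuous up to each side of $\Sigma$. Also $n(\bar\lambda)=\overline{n(\lambda)}$ and $n(-\lambda)=\sigma_3n(\lambda)$.*
2. *For $\lambda$ in a bounded set, $|n'|$ has an integrable majorant independent of $\lambda$.*
3. *$n=(1,\zeta)^T+O(1/\lambda)$ as $\lambda\to\infty$.*

*Proof.* Put $Q=q-c$, $v=(1,\zeta)^T$ and $P=\begin{pmatrix}\mu-c&\lambda\\-\lambda&\mu+c\end{pmatrix}$. Then (9) reads $n'=Pn-Q\sigma_3n$, and direct multiplication gives

$$
Pv=0,\qquad P\sigma_3v=2\mu\sigma_3v-2cv,\qquad P^2=2\mu P .
$$

Hence

$$
e^{-sP}=I-\frac{1-e^{-2\mu s}}{2\mu}\,P ,
$$

where the fraction means $s$ when $\mu=0$. For $s\geq0$ the fraction has modulus at most $\min(s,1/|\mu|)$, and $\|P\|\le2c+2|\mu|$. So $\|e^{-sP}\|\le3+2cs$ for all $\lambda$.

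Consider the equation

$$
n=v+\mathcal Vn,\qquad (\mathcal Vn)(\xi)=\int_\xi^\infty e^{-(\eta-\xi)P}\,Q(\eta)\,\sigma_3n(\eta)\,d\eta .
$$

On bounded continuous functions on $[\xi_0,\infty)$ we have $\|\mathcal V^j\|\le C_0^j/j!$, where $C_0=\int_{\xi_0}^\infty(3+2c(\eta-\xi_0))|Q|\,d\eta$. Thus $n=\sum_{j\ge0}\mathcal V^jv$ converges uniformly in $(\xi,\lambda)$. It solves the differential equation and tends to $v$ at $+\infty$. It inherits the properties in item 1 from the terms of the series.

Since $Pv=0$ and $Pe^{-sP}=e^{-2\mu s}P$, for bounded $\lambda$ we get

$$
|n'|\le|Pn|+|Q|\,|n|\le C\Big(\int_\xi^\infty|Q|\,d\eta+|Q(\xi)|\Big).
$$

The right side is integrable by the first moment condition. This proves item 2.

Finally, $e^{-sP}\sigma_3v=e^{-2\mu s}\sigma_3v+\frac c\mu(1-e^{-2\mu s})v$, and integration by parts gives

$$
\Big|\int_\xi^\infty e^{-2\mu(\eta-\xi)}Q\,d\eta\Big|\le\frac{|Q(\xi)|+\operatorname{Var}Q}{2|\mu|}.
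$$

So $\mathcal Vv=O(1/\lambda)$ uniformly for $\xi\ge\xi_0$. The same bound holds for $n-v=\sum_{j\ge0}\mathcal V^j(\mathcal Vv)$, which is item 3. ∎

The map $\chi(\xi)\mapsto\sigma_1\chi(-\xi)$ turns (9) into the same equation with potential $q(-\xi)$. So Lemma 1 also produces $\phi$, with the corresponding properties on left half-lines and with the cut $\Sigma_1$. In particular:

- $\phi$ is holomorphic in a neighbourhood of $[-c,c]$;
- $\phi(-\lambda)=-\sigma_3\phi(\lambda)$, so $W$ is even;
- $\tilde n:=e^{-\mu_1\xi}\phi=(\zeta_1,1)^T+O(1/\lambda)$ as $\lambda\to\infty$.

At $\lambda=0$ equation (4) is diagonal, and $\mu\xi=y_0/2=x/2+o(1)$ at $+\infty$. Therefore

$$
\psi|_{\lambda=0}=(e^{-x/2},0)^T , \tag{10}
$$

and $\phi|_{\lambda=0}$ is a nonzero multiple of $(0,e^{x/2})^T$. In particular, $W(0)\ne0$.

**Lemma 2.** *The function $W$ has no zeros outside $[-c,c]$, even on the sides of the cut. Its zeros in $(-c,c)$ are simple and finite in number. Near $\pm c$ we have $|W|\ge\delta|\mu|$ for some $\delta>0$.*

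*Proof.* Write $\chi\cdot\theta=\chi_1\theta_1+\chi_2\theta_2$. If $\chi$ and $\theta$ solve (9) with parameters $\lambda$ and $\nu$, they satisfy the Lagrange identity

$$
\det(\chi,\theta)'=(\lambda-\nu)\,\chi\cdot\theta . \tag{11}
$$

Let $\operatorname{Im}\lambda\ge0$ and $\lambda\notin[-c,c]$, with real $\lambda$ taken on the upper side of the cut. By (11) with $\theta=\bar\chi$, the quantity $F(\chi)=\operatorname{Im}(\bar\chi_1\chi_2)$ satisfies $F'=-\operatorname{Im}\lambda\,|\chi|^2$.

By (3) and (5), the limit of $F(\phi)$ at $-\infty$ is at most $0$. The limit of $F(\psi)$ at $+\infty$ is $0$ for nonreal $\lambda$, and it is $\operatorname{Im}\zeta>0$ for real $\lambda$. In both cases $F(\phi)\le0<F(\psi)$ everywhere. So the nonzero solutions $\phi$ and $\psi$ are not proportional, and $W\ne0$. The lower half-plane follows by conjugation.

Now let $W(\lambda_*)=0$ with $\lambda_*\in[-c,c]$, and mark values at $\lambda_*$ by a star. Then $\psi_*$ is real and $\phi_*=b\psi_*$ with $b\neq0$. At $\xi=0$ write

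$$
W=\det(\phi,\psi_*)+\det(\phi_*,\psi)+\det(\phi-\phi_*,\psi-\psi_*).
$$

The last term is $o(\lambda-\lambda_*)$, since $\phi$ is holomorphic and $\psi$ is continuous at $\lambda_*$. Applying (11) to the other two terms, we obtain, as $\lambda\to\lambda_*$ off $\Sigma$,

$$
\frac{W(\lambda)}{\lambda-\lambda_*}=\int_{-\infty}^0\phi\cdot\psi_*\,d\xi+b\int_0^\infty\psi_*\cdot\psi\,d\xi+o(1). \tag{12}
$$

If $|\lambda_*|<c$, both integrands decay exponentially, uniformly for $\lambda$ near $\lambda_*$. Hence

$$
\partial_\lambda W(\lambda_*)=b\int_{\mathbb R}|\psi_*|^2\,d\xi\ne0 . \tag{13}
$$

If $\lambda_*=\pm c$, the first integral in (12) is still bounded, because $c<c_1$. For the second, note that $\psi_*=n_*$ and put $h=n_*\cdot n$. Integration by parts, item 2 of Lemma 1 and dominated convergence give

$$
\mu\int_0^\infty e^{-\mu\xi}h\,d\xi=h(0)+\int_0^\infty e^{-\mu\xi}h'\,d\xi\ \longrightarrow\ |n_*(+\infty)|^2=2 .
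$$

So $W=(2b+o(1))(\lambda-\lambda_*)/\mu$. Since $|\lambda-\lambda_*|=|\mu|^2/|\lambda+\lambda_*|$, this gives $|W|\ge\delta|\mu|$. If instead $W(\pm c)\ne0$, the bound follows from continuity.

Every zero of $W$ in the compact interval $[-c,c]$ is thus isolated, so there are finitely many. ∎

Define

$$
\Psi_0=(\alpha,\beta),\qquad \alpha=\frac{\phi}{\gamma W},\qquad \beta=\gamma\psi .
$$

This matrix solves (9), and $\det\Psi_0=1$.

**Lemma 3.** *The matrix $M_0=\Psi_0e^{-\mu\xi\sigma_3}$ solves the RH problem for $t=0$.*

*Proof.* Holomorphy and continuity of the boundary values follow from Lemmas 1 and 2.

(J) Let $\alpha,\beta$ denote values on the upper side. Since $\gamma(\bar\lambda)=-\overline{\gamma(\lambda)}$, the values on the lower side are $\alpha_-=-\bar\alpha$ and $\beta_-=-\bar\beta$. By (3), relation (6) says that $\alpha=-i\bar\beta+\rho\beta$. This identity and its conjugate read

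$$
\alpha=i\beta_-+\rho\beta,\qquad \beta=i\alpha_--i\bar\rho\beta_- .
$$

Substituting the second into the first gives $\alpha=i\rho\alpha_-+i(1-|\rho|^2)\beta_-$. Thus $\Psi_{0+}=\Psi_{0-}\,i\sigma_1J_0$, which is (J) because $\mu_-=-\mu_+$. For $c<|\lambda|<c_1$ the vector $\phi$ has no jump, so $\alpha$ is parallel to $\alpha_-$. Hence $|\rho|=1$ there, as claimed in Section 2.

(R) By (13), at a zero $\lambda_*\in(-c,c)$ we have $\operatorname{Res}\alpha=\big(\gamma^2\int|\psi_*|^2d\xi\big)^{-1}\beta$. The coefficient is the same at $\lambda_*$ and $-\lambda_*$ by parity. At $\lambda_k$ it equals $\kappa_k$, since $\alpha=\phi/s_{11}$.

(S) Near $\pm c$, $|\gamma|$ is comparable to $|\mu|^{-1/2}$. By Lemma 2, both columns are $O(|\mu|^{-1/2})=O(|\lambda\mp c|^{-1/4})$. Near $\pm c_1$ they are bounded.

(N) We have

$$
M_0=\Big(\frac{\tilde n}{\gamma\det(\tilde n,n)},\ \gamma n\Big).
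$$

In $\mathbb C^\pm$, up to errors $O(1/\lambda)$, we have $\gamma=i/\sqrt2$, $n=(1,\pm i)^T$, $\tilde n=(\pm i,1)^T$ and $\det(\tilde n,n)=-2$. This gives (N). ∎

## 4. Transport along characteristics

### Proof of part (a)

Equation (1) says that the continuous form $A^{-1}m\,(dx-w\,dt)$ is closed. Its integrals around rectangles vanish, as one sees by mollifying. So it has a unique $C^1$ primitive $y$ with $y(\cdot,0)=y_0$.

Both $w$ and $w_x=2u_xm$ are continuous and bounded. Let $X(\xi,t)$ solve

$$
X_t=w(X,t),\qquad y_0(X(\xi,0))=2\xi/A .
$$

Then $X$ is $C^1$, and $X(\xi,t)-X(\xi,0)$ is bounded. In particular, $X(\cdot,t)$ maps onto $\mathbb R$.

The function $y$ is constant along these curves, so $y(X(\xi,t),t)=2\xi/A$. Differentiation in $\xi$ gives

$$
m(X,t)\,X_\xi=2 . \tag{14}
$$

Thus $m$ never vanishes, and so it stays positive. Hence $X(\cdot,t)$ and $y(\cdot,t)$ are increasing diffeomorphisms of $\mathbb R$.

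Suppose that $u\to A$ at $+\infty$ for each $t$. Then $u_x\to0$, because $u_{xx}$ is bounded, and so $w\to A^2$. By dominated convergence, as $\xi\to+\infty$,

$$
y(X,t)-X=y_0(X(\xi,0))-X(\xi,0)-\int_0^tw(X(\xi,s),s)\,ds\ \longrightarrow\ -A^2t .
$$

Integrating $y_x-1=(m-A)/A$ from $x$ to $+\infty$ gives (7). ∎

### The transported matrix

Put $f=u-u_x$ and $g=u+u_x$, so that

$$
f+f_x=m,\qquad g-g_x=m,\qquad fg=w .
$$

Regard $f$, $g$ and $q=1/m$ as functions of $(\xi,t)$ through $x=X(\xi,t)$. From now on, $\partial_t$ is taken at fixed $\xi$. By (14), $X_\xi=2q$, and the variational equation gives $X_{\xi t}=w_xX_\xi=4u_x$. Therefore

$$
q_t=g-f,\qquad f_\xi=2-2qf,\qquad g_\xi=2qg-2 .
$$

Let

$$
B=\begin{pmatrix}\lambda^{-2}&-f/\lambda\\ g/\lambda&-\lambda^{-2}\end{pmatrix}.
$$

The three equations above say that

$$
B_\xi-L_t=\begin{pmatrix}g-f&2(qf-1)/\lambda\\ 2(qg-1)/\lambda&f-g\end{pmatrix}=LB-BL . \tag{15}
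$$

Define $E(\xi,t,\lambda)$ by $E_t=BE$ and $E|_{t=0}=I$. The matrix $B$ is traceless. It is a polynomial in $1/\lambda$ without constant term, and its coefficients are bounded. Consequently:

- $E$ is an entire function of $1/\lambda$, and $E=I+O(1/\lambda)$ at infinity;
- $\det E=1$;
- for fixed $\lambda\ne0$, $E$ is bounded in $(\xi,t)$.

Set

$$
\Psi=E\Psi_0,\qquad M=\Psi e^{p\sigma_3}=E\,M_0\,e^{A\mu t\lambda^{-2}\sigma_3}. \tag{16}
$$

Then $\det M=1$. The left factor $E$ is holomorphic for $\lambda\neq0$, so it does not affect (J), (R) or (S). The right factor is bounded near the branch points, and it replaces $-\mu\xi$ by $p$ in (J) and (R). Both factors are $I+O(1/\lambda)$ at infinity, so (N) is preserved.

By Lemma 3, therefore, **$M$ satisfies every requirement of the RH problem at time $t$, except possibly holomorphy at $\lambda=0$.**

We need one more property of $\Psi$. Since $B$ and $B_\xi$ are continuous, we may differentiate $\Psi_t=B\Psi$ with respect to the parameter $\xi$. By (15), the matrix $Z=\Psi_\xi-L\Psi$ satisfies $Z_t=BZ$. It vanishes at $t=0$, so $Z\equiv0$. Thus $\Psi$, as a function of $x$, solves (4) at every time.

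## 5. The point $\lambda=0$

**Lemma 4.** *Fix $t$, let $K=\sup_{\mathbb R\times\mathcal T}m$, and let $|\lambda|<1/K$. Let $\chi\ne0$ solve (4).*

1. *If $\chi\to0$ as $x\to+\infty$, then $\chi_1$ has no zeros and $|\chi_2/\chi_1-\lambda g/2|\le\frac12|K\lambda|^3$.*
2. *If $\chi\to0$ as $x\to-\infty$, then $\chi_2$ has no zeros and $|\chi_1/\chi_2-\lambda f/2|\le\frac12|K\lambda|^3$.*

*Proof.* By (4),

$$
\big(|\chi_2|^2-|\chi_1|^2\big)_x\ge(1-K|\lambda|)\,|\chi|^2>0 .
$$

In the first case this increasing function tends to $0$ at $+\infty$, so it is negative. Hence $r=\chi_2/\chi_1$ is defined everywhere and $|r|<1$. It satisfies the Riccati equation

$$
r-r_x=\tfrac12\lambda m\,(1+r^2).
$$

Any bounded $C^1$ function $h$ satisfies $h(x)=\int_x^\infty e^{x-s}(h-h_x)(s)\,ds$, and so $\sup|h|\le\sup|h-h_x|$. Taking $h=r$ gives $|r|\le K|\lambda|$. For $h=r-\lambda g/2$ we have $h-h_x=\frac12\lambda mr^2$, which gives the stated bound.

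The second case follows by applying the first to $\sigma_1\chi(-x)$ and $u(-x)$. ∎

Let $\lambda\ne0$ be small. The columns $\alpha$ and $\beta$ of $\Psi_0$ tend to $0$ at $-\infty$ and $+\infty$ respectively. Since $E$ is bounded in $\xi$, so do the corresponding columns of $\Psi$. Lemma 4 now gives, uniformly in $(\xi,t)$,

$$
r:=\frac{M_{22}}{M_{12}}=\frac{\lambda g}2+O(\lambda^3),\qquad
\ell:=\frac{M_{11}}{M_{21}}=\frac{\lambda f}2+O(\lambda^3). \tag{17}
$$

Since $\det M=1$, only $M_{12}=\Psi_{12}e^{-p}$ remains to be found. Fix $\xi$. We have $\Psi_t=B\Psi$ and

$$
p_t=\lambda^{-2}\sqrt{1-A^2\lambda^2}=\lambda^{-2}-\tfrac12A^2+O(\lambda^2).
$$

The terms $\lambda^{-2}$ cancel in the logarithmic derivative of $M_{12}$:

$$
\frac{\partial_tM_{12}}{M_{12}}=\frac1{\lambda^2}-\frac{fr}\lambda-p_t=\frac{A^2-fg}2+O(\lambda^2)=\frac{A^2-X_t}2+O(\lambda^2). \tag{18}
$$

At $t=0$, the entry $M_{12}=\gamma e^{\mu\xi}\psi_1$ is even and holomorphic near $\lambda=0$. By (10) it equals $ie^{(y-X(\xi,0))/2}+O(\lambda^2)$. Integrating (18) in time gives

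$$
M_{12}=ia+O(\lambda^2),\qquad a=\exp\frac{y+A^2t-X(\xi,t)}2 .
$$

Now $1=\det M=(r\ell-1)M_{12}M_{21}$ yields $M_{21}=i/a+O(\lambda^2)$. Together with (17), this gives

$$
M=i\begin{pmatrix}0&a\\a^{-1}&0\end{pmatrix}+\frac{i\lambda}2\begin{pmatrix}f/a&0\\0&ag\end{pmatrix}+O(\lambda^2). \tag{19}
$$

In particular, $M$ is bounded in a punctured disc about $0$, so its singularity there is removable. Hence $M$ solves the RH problem.

From (19) we read off

$$
a_1=a,\qquad a_1a_2=\tfrac12(u-u_x),\qquad a_1^{-1}a_3=\tfrac12(u+u_x).
$$

With the definition of $a$, these are the formulas (8).

## 6. Uniqueness

Let $\widetilde M$ be any solution of the RH problem, and put $H=\widetilde MM^{-1}$. Since $\det M=1$, the entries of $M^{-1}$ are those of $M$ up to order and sign.

By (J) and Morera's theorem, $H$ is holomorphic across $\Sigma^\circ$. At $\lambda_*=\pm\lambda_k$, condition (R) says that both $\widetilde M$ and $M$ become holomorphic after right multiplication by

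$$
\begin{pmatrix}1&0\\-\kappa_ke^{2p(\lambda_k)}/(\lambda-\lambda_*)&1\end{pmatrix}.
$$

This factor has determinant $1$ and cancels in $H$, so $H$ is holomorphic there. At each of the four branch points, (S) gives $H=O(|\lambda-\lambda_*|^{-1/2})$, so these isolated singularities are removable. Finally, $H\to I$ at infinity by (N).

Liouville's theorem gives $H=I$. This completes the proof of the theorem. ∎

**Remark 1.** The RH problem depends only on $u_0$. So, under (H1), equation (1) has at most one solution in the class (H2), with no boundary condition imposed for $t\neq0$.

**Remark 2.** A decreasing step, $0<A_2<A_1$, is treated separately in [1, Appendix B]. Since negative times are allowed here, that case reduces to the theorem above: the function $u(-x,-t)$ solves (1) and has an increasing step.
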